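# Minimal spectral sets of cubic graphs can have almost full measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kollár and Sarnak conjectured that the Ramanujan set $[-2\sqrt2,2\sqrt2]\cup\{3\}$, of capacity $\sqrt2$, has the largest logarithmic capacity among the minimal spectral sets of cubic graphs. We disprove this conjecture and determine the true supremum, which is $3/2$. In fact, a minimal spectral set can fill all of $[-3,3]$ except for a set of arbitrarily small Lebesgue measure. The same holds for planar cubic graphs, even with all faces of length at most $8$.

## 1. Introduction

Graphs are finite, simple and connected, and eigenvalues are adjacency eigenvalues. Let $\mathcal C$ be a class of graphs of maximum degree at most $3$. A closed set $K\subseteq[-3,3]$ is *$\mathcal C$-spectral* if infinitely many graphs in $\mathcal C$ have all their eigenvalues in $K$. It is *minimal* if no proper closed subset is $\mathcal C$-spectral; its complement is then a *maximal gap set*. We omit $\mathcal C$ for the class of cubic graphs, and write $|K|$ for Lebesgue measure.

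Kollár and Sarnak [KS] proved that every spectral set has logarithmic capacity at least $1$, and found a minimal spectral set of capacity $1$. For the opposite extreme they made the following conjecture [KS, §1, after Table 2].

**Conjecture (Kollár–Sarnak).** The set $[-2\sqrt2,2\sqrt2]\cup\{3\}$ has maximal capacity among all minimal spectral sets. That is, every minimal spectral set has capacity at most $\sqrt2$.

### Previous results

To my knowledge, the basic minimal spectral sets known so far are the following.

| Set | Capacity | Source |
|---|---|---|
| $[-2\sqrt2,2\sqrt2]\cup\{3\}$ | $\sqrt2$ | [KS] |
| a Cantor set together with isolated points | $1$ | [KS] |
| $[-3,-1]\cup[1,3]$ | $\sqrt2$ | Guo–Royle [GR1]; Huang–Jiang [HJ] for subcubic graphs |
| three intervals avoiding $(-2,0)$ | $2^{1/3}$ | follows from [GR2] |

Further examples come from the operation $K\mapsto f^{-1}(K)\cup\{0,-2\}$, where $f(x)=x^2-x-3$ [KS]. This operation takes the square root of the capacity. All these sets have capacity at most $\sqrt2$ and measure at most $4\sqrt2$. Recent work of Mim [M] constructs many further gap sets, but does not address maximality.

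### New results

Let $\mathcal P_8$ be the class of cubic graphs that have a plane embedding with all faces of length at most $8$.

**Theorem 1.** *Let $\mathcal C\supseteq\mathcal P_8$ be a class of graphs of maximum degree at most $3$, such as the cubic, planar cubic or subcubic graphs. For every $\varepsilon>0$ there are uncountably many minimal $\mathcal C$-spectral sets of measure greater than $6-\varepsilon$. The supremum of the capacities of minimal $\mathcal C$-spectral sets is $3/2$, and it is not attained.*

Thus the conjecture is false, and maximal gap sets can have arbitrarily small measure. For comparison, [KS] announces a result of Kollár, Sarnak and Wei: for planar cubic graphs with faces of length at most $6$, the only minimal spectral set is $[-3,-1]\cup[1,3]$.

Theorem 1 follows from an arithmetic statement. Conjugates of algebraic numbers are taken over $\mathbb Q$.

**Theorem 2.** *Let $\varepsilon>0$ and let $\tau\in(-3,3)$ be transcendental. There are a nowhere dense compact set $K\subseteq[-3,3]$, with $\tau\in K$ and $|K|\ge6-\varepsilon$, and a finite set $F\subseteq[-3,3]$, such that:*

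1. *infinitely many graphs in $\mathcal P_8$ have all their eigenvalues in $K\cup F$;*
2. *if an open interval $I$ meets $K$, then only finitely many algebraic numbers have all their conjugates in $(K\cup F)\setminus I$.*

*Proof of Theorem 1 from Theorem 2.* By (1), $K\cup F$ is $\mathcal C$-spectral. Suppose a closed set $K'\subseteq K\cup F$ misses a point of $K$. The spectrum of a graph is closed under conjugation. So by (2), graphs with spectrum in $K'$ have boundedly many distinct eigenvalues. They therefore have bounded diameter, and those in $\mathcal C$ have bounded order.

Hence every $\mathcal C$-spectral subset of $K\cup F$ contains $K$. There are only finitely many such subsets, so one of them is minimal. It is nowhere dense, contains $\tau$, and has measure at least $6-\varepsilon$. By Baire's theorem, countably many nowhere dense sets cannot contain every $\tau$. As $\varepsilon$ is arbitrary, the first assertion follows.

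Pólya's inequality $\operatorname{cap}K\ge|K|/4$ now shows that the supremum is $\operatorname{cap}[-3,3]=3/2$. It is not attained, because $[-3,3]$ is not minimal and its proper closed subsets have smaller capacity. ∎

### Method and credit

Our construction resembles the idea of Huang and Jiang [HJ, §2] of trading cliques in a graph for changes to selected diagonal entries of a smaller matrix. We work in the twisted ladder, which they also use and which goes back to [GM, KS]. Inserted copies of $K_2$ become diagonal entries $-1$ in one half of the spectrum and $+1$ in the other. The first half consists of modified adjacency matrices, in the sense of [HJ], of short rooted paths, and contributes only the finite set $F$. The second half is a Jacobi matrix whose diagonal we can design.

As in [GR1, HJ], we prove minimality by determining everything that avoids the gaps and showing that it becomes dense. Their root-system classification is not available here. We instead open gaps one at a time, until each remaining algebraic number is one that we have chosen.

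The use of non-commuting elliptic matrices to open gaps is inspired by [EFGL]. Invariant cones are a standard tool; see [ABY]. Lemma 11 is a discriminant argument in the tradition of Fekete and of Bilu's equidistribution theorem [B].

We use the following standard results.

- **Capacity** [R]. For compact $K\subset\mathbb R$, the number $\log\operatorname{cap}K$ is the maximum of $\iint\log|s-t|\,d\nu\,d\nu$ over probability measures $\nu$ on $K$. If $\operatorname{cap}K>0$, the maximizer (the equilibrium measure) is unique.
- **Jørgensen's inequality** [J]. If $X,Y\in SL_2(\mathbb R)$ generate a discrete non-elementary group, then $|(\operatorname{tr}X)^2-4|+|\operatorname{tr}[X,Y]-2|\ge1$, where $[X,Y]=XYX^{-1}Y^{-1}$.
- **Heights** [BG]. The absolute logarithmic Weil height satisfies $\operatorname{ht}(z^n)=|n|\operatorname{ht}(z)$. Boundedness of height is preserved by a bounded number of field operations, and by taking roots of nonzero polynomials of bounded degree.
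- **Floquet theory** for periodic Jacobi matrices [S, Ch. 5], as stated in §2.

## 2. Ladders and transfer matrices

A *word* is a nonempty word in the letters $c,r$. Its reversal is $w^*$, and $w$ is a *palindrome* if $w=w^*$.

A *layer* is a pair of vertices. The letter $r$ stands for one layer whose two vertices are joined by an edge, called a rung. The letter $c$ stands for two layers joined by a $K_{2,2}$. Let $\ell(w)$ be the number of layers of $w$, and $\kappa(w)$ the number of letters $c$.

Suppose $w$ begins and ends with $c$. Join the last layer of each letter to the first layer of the next by a perfect matching. Add an edge inside the first layer of $w$ and an edge inside its last layer. This gives a cubic graph $G(w)$.

Define
$$
R=T_r=\begin{pmatrix}x-1&-1\\1&0\end{pmatrix},\qquad
C=T_c=\frac12\begin{pmatrix}x^2-4&-x\\x&-1\end{pmatrix},\qquad
P=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
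$$
Both $R$ and $C$ have determinant $1$. Extend $w\mapsto T_w(x)$ to a homomorphism on the free group $\Gamma=\langle c,r\rangle$. Direct computation gives
$$
T_{w^*}=PT_w^{-1}P,\qquad RC-CR=\frac{x-3}{2}P,\qquad \operatorname{tr}[R,C]=2+\frac{(3-x)^2}{4},\tag{1}
$$
$$
\operatorname{tr}R=x-1,\qquad \operatorname{tr}C=\frac{x^2-5}{2},\qquad \operatorname{tr}RC^{-1}=\frac{x+1}{2}.\tag{2}
$$

For a word $w$, put
$$
D_w=\operatorname{tr}T_w,\qquad B(w)=\{x\in\mathbb C:D_w(x)\in[-2,2]\},\qquad \Sigma(w)=\{x\in\mathbb C:D_w(x)=2\}.
$$
These are unchanged by cyclic shifts of $w$, and $B(w^n)=B(w)$.

The upper left entry of $2^{\kappa(w)}T_w$ is monic of degree $\ell(w)$, and the other entries have smaller degree. So $2^{\kappa(w)}D_w\in\mathbb Z[x]$ is monic of degree $\ell(w)$. In particular, $\Sigma(w)$ is a finite set of algebraic integers, closed under conjugation. It contains $3$, since $R(3)$ and $C(3)$ fix $e=(1,1)^{\mathsf T}$.

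Let $J_w$ be the periodic Jacobi operator on $\ell^2(\mathbb Z)$ whose sites are the layers of $\cdots www\cdots$. Its off-diagonal entries are $2$ inside each $c$ and $1$ between letters. Its diagonal entries are $1$ at rungs and $0$ elsewhere. If a subword $u$ occupies the sites $i,\dots,j$, the equations $J_w\psi=x\psi$ at those sites give
$$
(\psi_{i-1},\psi_i)^{\mathsf T}=T_u(x)\,(\psi_j,\psi_{j+1})^{\mathsf T}.\tag{3}
$$

By Floquet theory, $B(w)$ is the spectrum of $J_w$ and is a finite union of nondegenerate closed intervals. Its equilibrium measure has support equal to $B(w)$. Its capacity is the geometric mean of the off-diagonal entries:
$$
\operatorname{cap}B(w)=2^{\kappa(w)/\ell(w)}.\tag{4}
$$
The row sums of $J_w$ are $3$, so $B(w)\subseteq[-3,3]$.

**Lemma 3.** *For each $m$ there is a finite set $F_m\subset[-3,3]$ with the following property. If $w$ begins and ends with $c$ and has at most $m$ consecutive letters $r$, then $G(w)\in\mathcal P_8$, and its spectrum lies in $\Sigma(ww^*)\cup F_m$.*

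*Proof.* Draw the $4$-cycles given by the letters $c$ as concentric circles. Consecutive circles are joined by two paths, which cut the annulus between them into two discs. Draw the rungs alternately in these two discs. Each resulting face has four sides, each of length at most $2$. The two end edges go inside the first circle and outside the last, and create triangles. So $G(w)\in\mathcal P_8$.

Decompose the adjacency matrix under the involution that swaps the two vertices of every layer. On antisymmetric functions each $K_{2,2}$ acts as zero. The matrix splits into two blocks $(-1)$ and adjacency matrices of paths on at most $m+2$ vertices whose interior diagonal entries are changed to $-1$. Let $F_m$ be the set of eigenvalues of all such blocks.

On symmetric functions we obtain (3), with boundary conditions $\psi_0=\psi_1$ and $\psi_{\ell(w)+1}=\psi_{\ell(w)}$. An eigenvalue $x$ therefore satisfies $T_w(x)e=\mu e$ for some $\mu\ne0$. By (1), $T_{w^*}(x)e=\mu^{-1}e$. Hence $T_{ww^*}(x)$ fixes $e$ and has trace $2$. ∎

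A matrix in $SL_2(\mathbb R)$ is *elliptic* if $|\operatorname{tr}|<2$, *hyperbolic* if $|\operatorname{tr}|>2$, and *irrational elliptic* if it is elliptic of infinite order. A word $w$ has one of these properties *at $x$* if $T_w(x)$ has it.

**Lemma 4.** *Let $u$ be elliptic at $x$, and let $\delta>0$. For all large $n$, every word $w$ containing $u^n$ satisfies $\operatorname{dist}(x,B(w))<\delta$.*

*Proof.* Solve the eigenvalue equation along a copy of $u^n$, starting from a fixed unit vector. The vectors in (3) at the boundaries of the copies of $u$ have norms between two positive constants. Let $\phi$ be the solution restricted to the sites of $u^n$ and extended by zero. Then $\|(J_w-x)\phi\|$ is bounded and $\|\phi\|\to\infty$, uniformly in $w$. Since $J_w$ is self-adjoint, the claim follows. ∎

## 3. Semigroups of words

We use three elementary facts.

**(E1)** A closed subsemigroup of $SL_2(\mathbb R)$ or $SL_2(\mathbb R)^2$ contains the inverse of each of its elements with bounded powers. Indeed, those powers return arbitrarily close to the identity.

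**(E2)** If $U$ is irrational elliptic and $M\in SL_2(\mathbb R)$, then every tail of the sequence $\operatorname{tr}(U^kM)$ takes infinitely many values in $(-2,2)$. To see this, conjugate $U$ to a rotation. The trace of a rotation times $M$ is a sinusoid in the angle, with mean zero and amplitude at least $2$.

**(E3)** If the traces $D_w(x)$ of a set of words take infinitely many values in $(-2,2)$, then one of the words is irrational elliptic at $x$. Indeed, the field $\mathbb Q(x)$ contains only finitely many numbers $2\cos\pi q$ with $q\in\mathbb Q$.

**Lemma 5.** *Suppose $X,Y\in SL_2(\mathbb R)$ do not commute and have no common real eigenvector, and at most one of $X,Y,XY^{-1}$ has trace zero. Then $\langle X,Y\rangle$ acts irreducibly on $\mathfrak{sl}_2(\mathbb R)$ by conjugation.*

*Proof.* Otherwise there is an invariant line $\mathbb RZ$, since we may take orthogonal complements for the Killing form. If $Z$ is nilpotent, its kernel is a common eigenline. If $Z$ is invertible, then $gZg^{-1}=\chi(g)Z$ for a character $\chi$ with values $\pm1$. If $\chi$ is trivial, then $X$ and $Y$ commute. If not, two of $X,Y,XY^{-1}$ anticommute with $Z$ and so have trace zero. Each case contradicts the hypotheses. ∎

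A group that acts irreducibly on $\mathfrak{sl}_2(\mathbb R)$ is non-elementary. In particular, it preserves no set of one or two lines in $\mathbb R^2$. If it is not discrete, then it is dense in $SL_2(\mathbb R)$, because the Lie algebra of its closure is nonzero and invariant.

By (1) and (2), Lemma 5 applies to $R(x),C(x)$ for every $x<3$. Let $V_x$ be the resulting irreducible representation of $\Gamma$ on $\mathfrak{sl}_2(\mathbb R)$. The trace of $[r,c]$ on $V_x$ is $(\operatorname{tr}[R,C])^2-1$. So (1) shows that the representations $V_x$, for $x<3$, are pairwise non-isomorphic.

Call a semigroup $S$ of words **admissible** if it is closed under reversal and generates $\Gamma$ as a group. Define
$$
N(S)=\{3\}\cup\{x\in[-3,3):\text{some }w\in S\text{ is irrational elliptic at }x\}.
$$

**Lemma 6.** *Let $S$ be admissible. A point $x\in[-3,3)$ lies in $N(S)$ if and only if $\{T_w(x):w\in S\}$ is dense in $SL_2(\mathbb R)$. Moreover, $N(S)$ is relatively open in $[-3,3]$.*

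*Proof.* Let $H$ be the closure of $\{T_w(x):w\in S\}$. If $H=SL_2(\mathbb R)$, then $x\in N(S)$ by (E3).

Conversely, let $x\in N(S)$. After a conjugation, $H\supseteq SO(2)$. The singular value decomposition gives $g^{-1}\in SO(2)\,g\,SO(2)$ for every $g\in SL_2(\mathbb R)$, so $H$ is a group. It contains the image of $\Gamma$ and is not discrete. Hence $H=SL_2(\mathbb R)$.

Now consider the following open condition on $x$.

> $(*)$ There are $u,v\in S$ such that $X=T_u(x)$ and $Y=T_v(x)$ are non-commuting elliptic matrices with nonzero traces, and $|(\operatorname{tr}X)^2-4|+|\operatorname{tr}[X,Y]-2|<1$.

Density implies $(*)$, by choosing $X,Y$ near the identity. Conversely, assume $(*)$. By Lemma 5 and Jørgensen's inequality, $\langle X,Y\rangle$ is not discrete, and hence is dense. By (E1) it lies in $H$. So $N(S)\setminus\{3\}$ is open.

It remains to treat the point $3$. Since $S$ generates $\Gamma$, there are $u,v\in S$ whose polynomial matrices $T_u,T_v$ do not commute. For all $x$ slightly less than $3$, their values still do not commute. They are also elliptic, because $3$ is the right endpoint of an interval of $B(u)$ and of an interval of $B(v)$. As $x\to3$, the traces of $T_u$, $T_v$ and $[T_u,T_v]$ all tend to $2$. So $(*)$ holds on an interval $(3-\delta,3)$. ∎

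The next lemma lets us treat two values of $x$ independently.

**Lemma 7.** *Let $S$ be admissible, let $x\in N(S)\setminus\{3\}$, and let $\lambda<3$ with $\lambda\ne x$. Then some $u\in S$ is irrational elliptic at $x$ while $T_u(\lambda)$ has unbounded powers.*

*Proof.* Suppose not. Put $\rho(w)=(T_w(x),T_w(\lambda))$, and let $H$ be the closure of $\rho(S)$. Whenever $w\in S$ is irrational elliptic at $x$, the element $\rho(w)$ has bounded powers, so $\rho(w)^{-1}\in H$.

Fix one such word $u$. For any $s\in S$, facts (E2) and (E3) give $k\ge1$ such that $u^ks$ is irrational elliptic at $x$. Then $\rho(s)^{-1}=\rho(u^ks)^{-1}\rho(u^k)\in H$. So $H$ is a closed group containing $\rho(\Gamma)$.

The Lie algebra of $H$ is a subrepresentation of $V_x\oplus V_\lambda$. Its projection to $V_x$ is nonzero, since the compact group $\overline{\langle\rho(u)\rangle}$ projects onto a circle. The two summands are irreducible and non-isomorphic, so the Lie algebra contains $V_x\oplus0$.

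Thus $H$ contains $SL_2(\mathbb R)\times\{T_{[r,c]}(\lambda)\}$, and the second coordinate is hyperbolic by (1). The words of $S$ that are hyperbolic at $\lambda$ therefore have dense image at $x$. By (E3), one of them is irrational elliptic at $x$, a contradiction. ∎

## 4. Safe words

A word $v\in S$ is **safe** for $S$ if $B(v)\subseteq N(S)$. A semigroup is **good** if it is admissible and contains a safe palindrome.

For $m\ge1$, let $S^{(m)}$ consist of the words that begin and end with $c$ and have at most $m$ consecutive letters $r$. It is an admissible semigroup, since it is closed under reversal and contains $c$ and $crc$.

**Lemma 8.** *Let $L$ be a compact subset of $\Omega=(-3,3]\setminus\{-\sqrt5,-1,1\}$. For all large $m$, the semigroup $S^{(m)}$ is good and $L\subseteq N(S^{(m)})$.*

*Proof.* Fix $x\in\Omega\setminus\{3\}$, and let $H$ be the closed semigroup generated by $R(x)$ and $C(x)$. Put $X=R$ if $x>-1$, and $X=C$ if $x<-1$. By (2), both $X$ and $E=RC^{-1}$ are elliptic. By (E1), $H$ contains $X^{-1}$, hence one of $E^{\pm1}$, hence both. So $H$ contains $R^{-1}$ and $C^{-1}$, and is a group.

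Suppose $E$ and $X$ both have finite order. Then $t=\operatorname{tr}E=(x+1)/2$ is an algebraic integer. So is $\frac12\operatorname{tr}X$, which equals $t-1$ or $t^2-t-1$. All conjugates of $\frac12\operatorname{tr}X$ lie in $(-1,1)$, so it is zero. This forces $x=1$ or $x=-\sqrt5$, both of which are excluded.

Hence $H$ is not discrete, and $H=SL_2(\mathbb R)$. The matrices $T_{cwc}(x)$, over all words $w$, are then dense too. By (E3), $x\in N(S^{(m)})$ for some $m$. So the increasing, relatively open sets $N(S^{(m)})$ cover $\Omega$, and they eventually contain any given compact subset of $\Omega$.

It remains to find a palindrome $v\in S^{(1)}$ with $B(v)\subset\Omega$. Take $v=c^2rc^2$. The numbers $t_n=\operatorname{tr}RC^n$ satisfy $t_{n+1}=(\operatorname{tr}C)\,t_n-t_{n-1}$, with $t_{-1}$ and $t_0$ given by (2). At $x=-3,\,-\sqrt5,\,-1,\,1$ we obtain, respectively,
$$
D_v=t_4=-16,\quad -1-\sqrt5,\quad -10,\quad 4.
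$$
So none of these four points lies in $B(v)$. ∎

**Lemma 9.** *Let $S$ be admissible, let $v\in S$ be safe, and let $u\in S$.*

1. *If $u$ is safe, then $v^nu$ is safe for all large $n$.*
2. *In any case, there is $k\ge1$ such that $u^kv^nu^k$ is safe for all large $n$.*

*Proof.* We first prove the following claim: if every common zero of $D_u$ and $D_{vu}$ lies in $N(S)$, then $v^nu$ is safe for all large $n$.

Suppose not. Along a subsequence there are points $x_n\in B(v^nu)\setminus N(S)$ converging to some $x$. By Lemma 6, $x\notin N(S)$, so $v$ is hyperbolic at $x$. On a neighbourhood of $x$ we can write
$$
D_{v^nu}=\alpha z^n+\beta z^{-n}\qquad(n\ge0),
$$
where $\alpha,\beta,z$ are continuous and $|z|>1$. Since $|D_{v^nu}(x_n)|\le2$, we get $\alpha(x)=0$.

If $\beta(x)=0$, then $x$ is a common zero of $D_u$ and $D_{vu}$. If $\beta(x)\ne0$, then $D_{v^nu}(x)$ takes infinitely many values in $(-2,2)$. Both cases give $x\in N(S)$, a contradiction. This proves the claim.

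Part 1 follows, since the zeros of $D_u$ lie in $B(u)$.

For part 2, suppose $D_{u^{2k}}(x)=0$. Then $T_u(x)^{2k}$ is a traceless polynomial in $T_u(x)$, and so is a nonzero multiple of $2T_u(x)-D_u(x)I$. Hence every common zero of $D_{u^{2k}}$ and $D_{vu^{2k}}$ is a root of $2D_{vu}-D_uD_v$. This polynomial is nonzero, because $D_{vu}$ and $D_uD_v$ have the same leading term.

Also, $D_{u^{2k}}(x)=0$ implies $T_u(x)^{4k}=-I$. So the zero sets of $D_{u^{2k}}$ for $k=1,2,4,8,\dots$ are pairwise disjoint. For some such $k$, the polynomials $D_{u^{2k}}$ and $D_{vu^{2k}}$ therefore have no common zero. Apply the claim to $u^{2k}$ and shift cyclically. ∎

## 5. Opening one gap

**Proposition 10.** *Let $S$ be good, let $\lambda\in[-3,3)$, and let $L\subseteq N(S)\setminus\{\lambda\}$ be compact. There are a good semigroup $S'\subseteq S$ and a neighbourhood $U$ of $\lambda$ such that $L\subseteq N(S')$ and every word of $S'$ is hyperbolic at every point of $U$.*

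*Proof.* In this proof, matrices are evaluated at $\lambda$ unless stated otherwise.

**Step 1: a safe palindrome $h$ that is hyperbolic at $\lambda$.** Let $v$ be a safe palindrome. If $\lambda\notin B(v)$, take $h=v$.

Otherwise $\lambda\in N(S)$. By Lemma 6, there is $s\in S$ with $T_s$ close to $\operatorname{diag}(2,1/2)$. By (1), the palindrome $u=ss^*$ is then hyperbolic at $\lambda$. Take $k$ from Lemma 9(2), and put $t_n=D_{u^kv^nu^k}(\lambda)$, so that $|t_0|>2$.

If $T_v$ is elliptic, its powers return arbitrarily close to $I$. If $\operatorname{tr}T_v=\pm2$, then $t_n$ is an affine function of $n$ for even $n$. In both cases $|t_n|>2$ for infinitely many $n$. Take $h=u^kv^nu^k$ for a large such $n$.

**Step 2: a cone.** Replacing $h$ by $h^2$, we may assume $T_hp=e^\theta p$ with $\theta>0$ and $p\ne0$. Since $h$ is a palindrome, (1) gives $T_hPp=e^{-\theta}Pp$. Work in the basis $p+Pp,\ p-Pp$. In this basis $P=\operatorname{diag}(1,-1)$, and
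$$
T_h=\begin{pmatrix}\cosh\theta&\sinh\theta\\ \sinh\theta&\cosh\theta\end{pmatrix},\qquad
e^{-n\theta}T_h^n\longrightarrow\Pi=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix}.
$$

Call a matrix *one-signed* if its four entries are all positive or all negative. Such matrices form an open semigroup. Those of determinant $1$ are hyperbolic, since the product of their diagonal entries exceeds $1$. Put
$$
S^+=\{w\in S:T_w\text{ is one-signed}\}.
$$
This semigroup contains $h$. It is closed under reversal, because by (1) reversal exchanges the two diagonal entries.

For any matrix $X$, the product $\Pi X\Pi$ is a multiple of $\Pi$. Therefore
$$
\Pi Xp\ne0\ \Longrightarrow\ T_h^nXT_h^n\text{ is one-signed for all large }n.\tag{5}
$$

Note also that for any line $\Lambda\subset\mathbb R^2$, each of the sets $\{T_s\Lambda:s\in S\}$ and $\{T_s^{-1}\Lambda:s\in S\}$ has at least three elements. Otherwise it would be a $\Gamma$-invariant set of one or two lines. Taking $\Lambda=\ker\Pi$ gives:
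$$
\text{for nonzero }\xi,\eta\in\mathbb R^2\text{ there is }s\in S\text{ with }\Pi T_s\xi\ne0\text{ and }\Pi T_s\eta\ne0.\tag{6}
$$

**Step 3: $S^+$ is admissible.** Given $w\in S$, apply (6) to $p$ and $T_wp$. By (5), both $h^nsh^n$ and $h^nswh^n$ lie in $S^+$ for large $n$. Since $h\in S^+$, the group generated by $S^+$ contains $w$. So this group is $\Gamma$.

**Step 4: $N(S^+)\supseteq N(S)\setminus\{\lambda\}$.** Let $x\in N(S)\setminus\{\lambda,3\}$, and take $u$ from Lemma 7. After replacing $u$ by $u^2$, the matrices $T_u^k/\|T_u^k\|$ converge to a nonzero matrix $M$.

By the remark on lines, there is $s'\in S$ with $MT_{s'}p\ne0$. By (6), there is $s\in S$ with $\Pi T_sMT_{s'}p\ne0$. By (5), we can fix $n$ such that $T_aMT_b$ is one-signed, where $a=h^ns$ and $b=s'h^n$. Hence $au^kb\in S^+$ for all large $k$. By (E2) and (E3), one of these words is irrational elliptic at $x$.

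**Step 5: a finitely generated subsemigroup.** Enumerate $S^+$. Let $S^+_j$ be the semigroup generated by the first $j$ words and their reversals. For large $j$ it is admissible and contains $h$. The relatively open sets $N(S_j^+)$ increase to $N(S^+)$, which contains the compact set $L\cup B(h)$. So for some large $j$, the semigroup $S'=S_j^+$ satisfies $L\cup B(h)\subseteq N(S')$. In particular, $S'$ is good.

The finitely many generators of $S'$ remain one-signed, in the fixed basis, on a neighbourhood $U$ of $\lambda$. Every word of $S'$ is then one-signed, and hence hyperbolic, on $U$. ∎

## 6. Eigenvalues with dense conjugates

We say that $X$ is *$\delta$-dense in* $Y$ if every point of $Y$ is at distance less than $\delta$ from $X$. We do not require $X\subseteq Y$.

**Lemma 11.** *Let $w,v$ be words with $B(w)\cap\Sigma(v)=\{3\}$, and let $\delta>0$. For every sufficiently large factorial $n$, the conjugates of each $x\in\Sigma(w^nv)\setminus\{3\}$ are $\delta$-dense in $B(w)$.*

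*Proof.* Suppose not. By compactness there are an open interval $I$ meeting $B(w)$, a sequence of factorials $n\to\infty$, and numbers $x_n\in\Sigma(w^nv)\setminus\{3\}$ with no conjugate in $I$. Let $d=d_n$ be the degree of $x_n$. Write $\ell=\ell(w)$ and $\kappa=\kappa(w)$.

Given $x$, choose $z$ with $z+z^{-1}=D_w(x)$. If $z\ne\pm1$, then $D_{w^nv}(x)=\alpha z^n+\beta z^{-n}$, where
$$
\alpha=\frac{D_{wv}(x)-z^{-1}D_v(x)}{z-z^{-1}},\qquad \beta=D_v(x)-\alpha .
$$
If also $x\in\Sigma(w^nv)$, then
$$
z^n\text{ is a root of the nonzero polynomial }\alpha Z^2-2Z+\beta.\tag{7}
$$

**The degrees tend to infinity.** Only finitely many algebraic integers of bounded degree have all their conjugates in $[-3,3]$. So if $d_n\not\to\infty$, some fixed $x\ne3$ lies in $\Sigma(w^nv)$ for infinitely many factorials $n$.

If $z=\pm1$, then $D_{w^nv}(x)$ is affine in $n$ for even $n$, and so $D_v(x)=2$. If $z\ne\pm1$, then (7) shows that $z$ is a root of unity. Thus $z^n=1$ for large factorials $n$, and again $D_v(x)=2$. In both cases $x\in B(w)\cap\Sigma(v)$, a contradiction.

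**A height bound.** For large $n$, the number $z_n$ attached to $x_n$ is therefore different from $\pm1$. Since $\operatorname{ht}(x_n)\le\log3$, the numbers $z_n,\alpha,\beta$ have bounded height. By (7), so does $z_n^n$. Hence $\operatorname{ht}(z_n)=O(1/n)$.

Let $p\in\{\infty,2\}$. For $\xi$ in $\mathbb C$ or $\overline{\mathbb Q}_2$ respectively, define $\gamma_p(\xi)=\big|\log|\zeta|_p\big|$, where $\zeta+\zeta^{-1}=D_w(\xi)$. Let $\xi_1,\dots,\xi_d$ be the conjugates of $x_n$ in that field. Averaging over the embeddings of $\mathbb Q(x_n,z_n)$ and using the definition of the height, we get
$$
\frac1d\sum_{i=1}^d\gamma_p(\xi_i)\le \operatorname{ht}(z_n)+\operatorname{ht}(z_n^{-1})\longrightarrow0.\tag{8}
$$
Let $\Delta_n=\prod_{i<j}(\xi_i-\xi_j)^2$. This is a nonzero rational integer. We estimate it at both places.

**The real place.** Pass to a subsequence along which the uniform measures on the conjugates of $x_n$ converge weakly to a measure $\nu$. The function $\gamma_\infty$ is continuous and vanishes exactly on $B(w)$. So by (8), $\nu$ is supported on $B(w)$. Also $\nu(I)=0$, so $\nu$ is not the equilibrium measure of $B(w)$.

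Replace $\log|s-t|$ by the continuous kernel $\max(\log|s-t|,-A)$, pass to the limit in $n$, and then let $A\to\infty$. Since $d\to\infty$, the diagonal terms are negligible. Using (4), we obtain
$$
\limsup\frac{\log|\Delta_n|}{d^2}\le\iint\log|s-t|\,d\nu\,d\nu<\log\operatorname{cap}B(w)=\frac{\kappa}{\ell}\log2.\tag{9}
$$

**The $2$-adic place.** For $0\le k<d$, the polynomial
$$
q_k(X)=X^{k-\ell\lfloor k/\ell\rfloor}\big(2^\kappa D_w(X)\big)^{\lfloor k/\ell\rfloor}
$$
is monic of degree $k$. So $\Delta_n=\det\big(q_k(\xi_i)\big)^2$. We have $|\xi_i|_2\le1$ and $\log|D_w(\xi_i)|_2\le\gamma_2(\xi_i)$. The ultrametric inequality and (8) give
$$
\log|\Delta_n|_2\le-2\kappa\log2\sum_{k<d}\Big\lfloor\frac k\ell\Big\rfloor+\frac{2d}{\ell}\sum_{i=1}^d\gamma_2(\xi_i)
=-d^2\,\frac\kappa\ell\log2+o(d^2).
$$
A nonzero integer satisfies $|\Delta_n|\ge|\Delta_n|_2^{-1}$. This contradicts (9). ∎

**Proposition 12.** *Let $S$ be good and let $\delta>0$. There are arbitrarily long words $y\in S$ such that $\Sigma(yy^*)\subseteq N(S)$ and the conjugates of each $x\in\Sigma(yy^*)\setminus\{3\}$ are $\delta$-dense in $N(S)$.*

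*Proof.* Let $v\in S$ be a safe palindrome. Since $N(S)$ is relatively open, there is a finite set $Y\subseteq N(S)\setminus\Sigma(v^2)$ that is $\delta/3$-dense in $N(S)$. Note that $3\notin Y$.

Apply Proposition 10 successively to the points of $\Sigma(v^2)\setminus\{3\}$, each time with $L=Y$. We obtain a good semigroup $S'\subseteq S$ with $Y\subseteq N(S')$ and
$$
B(w)\cap\Sigma(v^2)=\{3\}\qquad\text{for all }w\in S'.\tag{10}
$$

For each $\xi\in Y$, choose a word of $S'$ that is elliptic at $\xi$. Let $s$ be a product of high powers of these words. By Lemma 4, we may arrange that $B(w)$ is $\delta/3$-dense in $Y$ for every word $w$ containing $s$.

Apply Lemma 9(2) in $S'$ to $u=ss^*$ and a safe palindrome of $S'$. This gives a palindrome $w\in S'$ that contains $s$ and is safe for $S'$. It is then also safe for $S$.

Let $n$ be a large factorial, and put $y=w^{n/2}v\in S$. Then $yy^*=w^{n/2}v^2w^{n/2}$ is a cyclic shift of $w^nv^2$. By Lemma 9(1) it is safe for $S$, so $\Sigma(yy^*)\subseteq N(S)$. By (10) and Lemma 11, the conjugates of each $x\in\Sigma(yy^*)\setminus\{3\}$ are $\delta/3$-dense in $B(w)$. Hence they are $\delta$-dense in $N(S)$. ∎

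## 7. Proof of Theorem 2

By Lemma 8, choose $m$ such that $S_0=S^{(m)}$ is good, $\tau\in N(S_0)$, and $|N(S_0)|>6-\varepsilon$. Let $F=F_m$ be the set from Lemma 3. Enumerate the algebraic numbers in $[-3,3)$ as $\lambda_1,\lambda_2,\dots$.

We construct good semigroups $S_0\supseteq S_1\supseteq\cdots$ and finite sets $\{3,\tau\}=Q_0\subseteq Q_1\subseteq\cdots$ such that
$$
Q_i\subseteq N(S_i)\qquad\text{and}\qquad|N(S_i)|>6-\varepsilon .
$$

At stage $i\ge1$, apply Proposition 12 to $S_{i-1}$ with $\delta=1/i$. This gives a word $y_i\in S_{i-1}$ of length at least $i$. Put
$$
Q_i=Q_{i-1}\cup\Sigma(y_iy_i^*)\subseteq N(S_{i-1}).
$$
There are two cases.

- If $\lambda_i\in Q_i$, put $S_i=S_{i-1}$.
- If $\lambda_i\notin Q_i$, choose a compact set $L$ with $Q_i\subseteq L\subseteq N(S_{i-1})\setminus\{\lambda_i\}$ and $|L|>6-\varepsilon$. Let $S_i$ be the semigroup given by Proposition 10 for $\lambda_i$ and $L$. Then $\lambda_i\notin\overline{N(S_i)}$.

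Define
$$
K=\bigcap_{i\ge0}\overline{N(S_i)}.
$$
This is a decreasing intersection of compact sets, so $|K|\ge6-\varepsilon$. It contains every $Q_i$, and in particular it contains $\tau$.

By construction, the algebraic numbers in $K$ are exactly the elements of $\bigcup_i\Sigma(y_iy_i^*)$. These are algebraic integers. So $K$ contains no non-integer rational number, and is nowhere dense.

By Lemma 3, the graphs $G(y_i)$ lie in $\mathcal P_8$ and have spectrum in $K\cup F$. Their orders tend to infinity. This proves part 1.

For part 2, let $I$ be an open interval meeting $K$. The conjugates of each $x\in\Sigma(y_iy_i^*)\setminus\{3\}$ are $1/i$-dense in $N(S_{i-1})$, whose closure contains $K$. So there is $i_0$ such that, for $i\ge i_0$, each such $x$ has a conjugate in $I$. An algebraic number with all its conjugates in $(K\cup F)\setminus I$ must therefore lie in the finite set $F\cup Q_{i_0}$. ∎
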